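\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0ex}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\defn}[1]{\emph{#1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}
\title{\bf Tree-Decompositions with Small Spread\\ and Width Close to Three Times Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spread of a vertex in a tree-decomposition is the number of bags containing it. We show that every graph with treewidth $k$ has a tree-decomposition with width at most $6k+4$ in which each vertex $v$ has spread at most $\deg(v)+1$. This improves Wood's bound of $14k+13$. Bodlaender, Groenland, Norin and Rahman showed that for spread $O(\deg(v)+1)$, the infimum of the possible coefficients of $k$ is $3$. We show that this infimum is not attained, and determine the trade-off up to a constant factor: for $2\leq b\leq k$, the least $\sigma$ for which width $3k+b$ and spread $\sigma\deg(v)+1$ can always be achieved together is $\Theta(1+\log(k/b))$. The upper bound is an exponential improvement on the previous one, and the lower bound holds for graphs with maximum degree $5$.
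\end{abstract}

\section{Introduction}

Treewidth, which is central to the work of Robertson and Seymour~\cite{RS86} on graph minors, measures how small the bags of a tree-decomposition can be. This paper is about how much larger the bags must become when no vertex may be used in many of them.

For a tree $T$, a \defn{$T$-decomposition} of a graph\footnote{Graphs are finite, simple and non-empty. For $C\subseteq V(G)$, let $N(C)$ be the set of vertices outside $C$ with a neighbour in $C$. In a rooted tree, the root has depth $0$, and each node is an ancestor of itself.} $G$ is a family $(B_x:x\in V(T))$ of subsets of $V(G)$, called \defn{bags}, such that:
\begin{itemize}
\item the two ends of each edge of $G$ lie in a common bag, and
\item for each $v\in V(G)$, the nodes whose bags contain $v$ form a non-empty subtree $T_v$.
\end{itemize}
Such a family is a \defn{tree-decomposition}, and its \defn{width} is $\max_x|B_x|-1$. The \defn{treewidth} of $G$ is the least possible width. The \defn{spread} of $v$ is $|V(T_v)|$.

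\subsubsection*{Spread}

Ding and Oporowski~\cite{DO95} proved that graphs with treewidth $k$ have tree-decompositions with width $f(k)$ in which each vertex $v$ has spread at most $g(k)\deg(v)+1$, where $f$ is exponential and $g$ is doubly exponential. Wood~\cite{Wood25} made the width linear and removed $g$ altogether.

\begin{thm}[\cite{Wood25}]\label{Wood}
Graphs with treewidth $k$ have tree-decompositions with width at most $14k+13$ in which each vertex $v$ has spread at most $\deg(v)+1$.
\end{thm}

Our first result more than halves the width, with the same spread.

\begin{thm}\label{Spread}
Every graph with treewidth $k$ has a tree-decomposition with width at most $6k+4$ in which each vertex $v$ has spread at most $\deg(v)+1$.
\end{thm}

As observed in \cite{Wood25}, turning the bags into cliques converts such a result into one about chordal completions (see also \cite{DKKW}). Here it gives a chordal completion with clique number at most $6k+5$ in which each vertex $v$ has degree at most $(6k+4)(\deg_G(v)+1)$.

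\subsubsection*{Width}

Wood asked how far the coefficient $14$ can be reduced if the spread may grow by a constant factor. Bodlaender, Groenland, Norin and Rahman~\cite{BGNR} showed that the infimum is $3$. (The upper bound first appeared in \cite{BG26}.)

\begin{thm}[\cite{BGNR}]\label{BGNR}
\textup{(a)} For each integer $t\geq5$, graphs with treewidth $k$ have tree-decompositions with width at most $(3+\frac8t)(k+1)$ in which each vertex $v$ has spread at most $2t(\deg(v)+1)$.

\textup{(b)} For each $s$, there are graphs with bounded degree and arbitrarily large treewidth $k$ in which every tree-decomposition with width at most $3k-8$ has a vertex with spread greater than $s$.
\end{thm}

In part (a), width $(3+\varepsilon)(k+1)$ costs a factor of order $1/\varepsilon$ in the spread. We reduce this to $\log(1/\varepsilon)$.

\begin{thm}\label{Width}
For each integer $h\geq0$, every graph with treewidth $k$ has a tree-decomposition with width at most $(3+2^{-h})(k+1)-1$ in which each vertex $v$ has spread at most $(8h+26)\deg(v)+1$.
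\end{thm}

Taking $2^h>k+1$ gives width at most $3k+2$ and spread $O(\log(k+2))\deg(v)+1$.

\subsubsection*{Trade-off}

The natural common strengthening of Theorems~\ref{Wood} and~\ref{BGNR}(a) would be width $(3+o(1))k$ with spread $\deg(v)+1$. This is false.

\begin{thm}\label{Explicit}
For each integer $k\geq4$ there is a graph with treewidth $k$ such that every tree-decomposition in which each vertex $v$ has spread at most $\deg(v)+1$ has width at least $\frac{42}{13}(k-3)-1$.
\end{thm}

So the best coefficient in Theorem~\ref{Spread} lies between $3.23$ and $6$; we do not determine it. Our final theorem shows that width $(3+o(1))k$ is incompatible with every bound on the spread that depends only on the degree, and that the logarithm in Theorem~\ref{Width} is necessary.

\begin{thm}\label{Lower}
For all integers $s\geq1$ and $k\geq2^{80s}$ there is a graph with treewidth $k$ and maximum degree at most $5$, such that every tree-decomposition in which all vertices have spread at most $s$ has width greater than $(3+2^{-80s})k$.
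\end{thm}

Let $\sigma(k,b)$ be the least integer $\sigma$ such that every graph with treewidth $k$ has a tree-decomposition with width at most $3k+b$ in which each vertex $v$ has spread at most $\sigma\deg(v)+1$.

\begin{cor}
Uniformly for all integers $2\leq b\leq k$, we have $\sigma(k,b)=\Theta(1+\log(k/b))$.
\end{cor}

\begin{proof}
For the upper bound, apply Theorem~\ref{Width} with the least $h$ such that $2^{-h}(k+1)<b-1$. For the lower bound, $\sigma(k,b)\geq1$, and if $s:=\lfloor\frac1{80}\log_2(k/b)\rfloor$ is positive, then Theorem~\ref{Lower} gives $5\sigma(k,b)+1>s$.
\end{proof}

Section~\ref{Separators} sets up the recursion used for both upper bounds. Theorems~\ref{Spread} and~\ref{Width} are proved in Sections~\ref{SmallSpread} and~\ref{SmallWidth}, and Theorems~\ref{Explicit} and~\ref{Lower} in Section~\ref{LowerBounds}.

\section{Separators and Splittings}\label{Separators}

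Both upper bounds use the standard top-down construction of a tree-decomposition from separators (see \cite{RS95}), in the following form. A \defn{splitting} of a non-empty set $C\subseteq V(G)$ is a finite rooted tree $U$ with sets $Y_u\subseteq C_u\neq\emptyset$ for each node $u$, such that:
\begin{itemize}
\item $C_u=C$ when $u$ is the root, and
\item for each node $u$, the sets $C_{u'}$ at the children $u'$ of $u$ partition $C_u\setminus Y_u$, and no edge of $G$ joins two of them.
\end{itemize}
The \defn{bag} at $u$ is $N(C_u)\cup Y_u$.

\begin{lem}\label{Splitting}
The bags of a splitting of $V(G)$ form a tree-decomposition of $G$. For each vertex $v$, the topmost bag containing $v$ is at the unique node $u(v)$ with $v\in Y_{u(v)}$.
\end{lem}

\begin{proof}
The sets $Y_u$ partition $V(G)$. If $v\in N(C_u)$, then $u$ is not the root and $v$ is in the bag at the parent of $u$. So the nodes whose bags contain $v$ form a subtree with top $u(v)$. For an edge $vw$, let $u$ be the deepest node with $v,w\in C_u$. One of them, say $v$, is in $Y_u$. Either $w\in Y_u$ or $v\in N(C_{u(w)})$, so both are in the bag at $u(w)$.
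\end{proof}

For a subtree $Q$ of a tree $T$, let $\partial Q$ be the set of nodes outside $Q$ with a neighbour in $Q$. In any $T$-decomposition $(B_x:x\in V(T))$ of $G$,
\begin{equation}\label{Boundary}
\text{if $vw\in E(G)$ and $T_w\subseteq Q$, then $T_v\subseteq Q$ or $v\in B_z$ for some $z\in\partial Q$.}
\end{equation}

The next lemma is a variant of the weighted separator lemma in \cite{Wood25}, in which each component is also charged for its boundary.

\begin{lem}\label{Cutting}
Let $A\geq2\kappa\geq0$ and let $q\geq0$ be an integer. Suppose that the nodes of a tree $T$ have non-negative loads, with total at most $A+q(A-2\kappa)$. Then there is a set $Z$ of at most $q$ nodes such that each component $Q$ of $T-Z$ has load at most $A-\kappa|\partial Q|$.
\end{lem}

\begin{proof}
We use induction on $q$. If the total load is at most $A$, take $Z=\emptyset$. Otherwise $q\geq1$. Root $T$, and let $z$ be a deepest node such that the subtree $T'$ of all descendants of $z$ has load greater than $A-\kappa$. Each component $Q$ of $T'-z$ has load at most $A-\kappa$ and $\partial Q=\{z\}$. If $z$ is the root, take $Z=\{z\}$. Otherwise, delete $T'$ and add $\kappa$ to the load of the parent of $z$. The total load drops by more than $A-2\kappa$. Apply induction, and add $z$ to the resulting set. The extra load $\kappa$ accounts for the new boundary node $z$.
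\end{proof}

Throughout Sections~\ref{SmallSpread} and~\ref{SmallWidth}, fix a graph $G$ and a $T$-decomposition $(B_x:x\in V(T))$ of $G$ whose bags have size at most $K:=k+1$.

\section{Small Spread}\label{SmallSpread}

This section proves Theorem~\ref{Spread}. In Wood's `slick' tree-decompositions, a vertex pays for each bag after its first by receiving a new neighbour in that bag. Here payment may be postponed, as in \cite{BGNR}, but every postponed payment is eventually made. Separators are balanced with respect to the amounts owed. A vertex that owes $p$ neighbours has weight $f(p)$, where
\[
f(0)=\tfrac52,\qquad f(1)=\tfrac{27}8,\qquad f(2)=\tfrac{16}3,\qquad f(p)=\tfrac52p\quad(p\geq3).
\]
The function $f$ is increasing. Checking $p\leq2$ directly, and then the linear inequalities for $p\geq3$, shows that
\begin{align}
\max\{p,1\}+\tfrac49f(p+1)&\leq f(p) &&(p\geq0),\label{Wait}\\
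p+1+\tfrac49\cdot\tfrac52p&\leq f(p) &&(p\geq0),\label{Pay}\\
p+1&\leq\tfrac35f(p) &&(p\geq0).\label{Ratio}
\end{align}
Let $d_C(v)$ be the number of neighbours of $v$ in $C$. Theorem~\ref{Spread} follows from Lemma~\ref{Splitting} and the case $C=V(G)$ of the next lemma.

\begin{lem}
Let $C\subseteq V(G)$ be non-empty. For each $v\in N(C)$ let $p(v)\in\{0,\dots,d_C(v)\}$, and suppose that $\sum_{v\in N(C)}f(p(v))\leq9K$. Then $C$ has a splitting such that:
\begin{enumerate}[\textup{(a)}]
\item each bag has fewer than $6K$ vertices,
\item each $v\in N(C)$ is in at most $d_C(v)+1-p(v)$ bags, and
\item each $v\in C$ is in at most $\deg(v)+1$ bags.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S:=N(C)$. We use induction on the pair $\big(|C|,\sum_{v\in S}(d_C(v)-p(v))\big)$, ordered lexicographically. If $S=\emptyset$, choose $w\in C$ and let $Y:=\{w\}$ at the root. If $C\neq\{w\}$, apply induction to $C\setminus\{w\}$, with $p(w):=1$ if $w$ has a neighbour there. Now assume that $S\neq\emptyset$.

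For each $v\in S$, choose a set $P_v$ of $p(v)$ neighbours of $v$ in $C$. Say $v$ is \defn{due} if $p(v)=d_C(v)$. Place loads on $T$ as follows. For each $v\in S$ and $w\in P_v$, place load $\frac52$ on a node of $T_v\cap T_w$. If $v$ is not due, place a further load $f(p(v)+1)-\frac52p(v)\geq0$ on a node of $T_v$. Let $\Lambda$ be the total load. Put $c(v):=p(v)+1$ if $v$ is due, and $c(v):=\max\{p(v),1\}$ otherwise. By \eqref{Wait} and \eqref{Pay},
\begin{equation}\label{Total}
\sum_{v\in S}c(v)+\tfrac49\Lambda\leq9K.
\end{equation}
Let $q\geq0$ be the least integer with $\Lambda\leq9K+\frac94Kq$. Let $Z$ be given by Lemma~\ref{Cutting} with $A=9K$ and $\kappa=\frac{27}8K$, and let $X:=\bigcup_{z\in Z}B_z$. Say $v\in S$ \defn{pays} if $v$ is due or $v\in X$. At the root of the splitting, put
\[
Y:=(X\cap C)\cup\bigcup\{P_v:v\text{ pays}\}.
\]
For each component $Q$ of $T-Z$, let $C_Q:=\{w\in C\setminus Y:T_w\subseteq Q\}$. The non-empty sets $C_Q$ partition $C\setminus Y$, and no edge joins two of them. These are the sets at the children of the root.

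Consider the root bag $S\cup Y$. Each $v\in S$ contributes at most $c(v)$ vertices outside $X$, so $|S\cup Y|\leq qK+\sum_{v\in S}c(v)$. If $q=0$, this is at most $\frac35\cdot9K<6K$ by \eqref{Ratio}. If $q\geq1$, then $qK<\frac49\Lambda-3K$ by the minimality of $q$, so $|S\cup Y|<6K$ by \eqref{Total}.

For $v\in N(C_Q)\subseteq S\cup Y$, define
\[
p_Q(v):=\begin{cases}
1&\text{if }v\in X,\\
0&\text{if }v\in Y\setminus X,\\
\min\{p(v)+1,\,d_{C_Q}(v)\}&\text{if }v\in S\setminus X.
\end{cases}
\]
In the last case $v$ does not pay, since a due vertex has no neighbour in $C\setminus Y$.

We check the hypothesis for $C_Q$. By \eqref{Boundary}, the vertices of $N(C_Q)\cap X$ have total weight at most $\frac{27}8K|\partial Q|$. Every other $v\in N(C_Q)$ has $T_v\subseteq Q$. If $v\in S$, then all the load placed for $v$, which is $f(p(v)+1)$, lies in $Q$. If $v\in Y$, then $v\in P_{v'}$ for some paying vertex $v'$, and the load $\frac52=f(0)$ placed for the pair $(v',v)$ lies in $Q$. No load is used twice. By Lemma~\ref{Cutting}, the total weight of $N(C_Q)$ is at most $9K$.

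If $C_Q=C$, then $Y=\emptyset$, so every paying vertex has $p(v)=0$, and $p_Q(v)=p(v)+1$ for all $v\in S$. Thus induction applies to every non-empty $C_Q$. Attach the resulting splittings below the root. Property (a) holds, as does (c) for the vertices of $C\setminus Y$. We count the bags containing each other vertex $v$.
\begin{itemize}
\item If $v\in S$ pays, there are at most $1+\sum_Qd_{C_Q}(v)\leq1+d_C(v)-p(v)$, since $P_v\subseteq Y$.
\item If $v\in S$ does not pay, then $v$ is in at most one set $N(C_Q)$. There are at most $\max\{d_C(v)+1-p(v),2\}$ bags, and the first term is at least $2$ since $v$ is not due.
\item If $v\in X\cap C$, there are at most $1+\sum_Qd_{C_Q}(v)\leq\deg(v)+1$.
\item If $v\in Y\setminus X$, then $v$ is in at most one set $N(C_Q)$, and $v$ has a neighbour in $S$. There are at most $d_C(v)+2\leq\deg(v)+1$.
\end{itemize}
This proves (b) and (c).
\end{proof}

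\section{Small Width}\label{SmallWidth}

This section proves Theorem~\ref{Width}. The construction in \cite{BGNR} gives new neighbours to an $\varepsilon$-fraction of the boundary at each step. We instead spend $O(\log(1/\varepsilon))$ steps separating the required neighbours from each other, and then add them all at once. The separation uses subtrees with at most two boundary nodes, a device from the construction of tree-decompositions with width $3k+2$ and logarithmic depth~\cite{Bod88,BH98}.

\begin{proof}[Proof of Theorem~\ref{Width}]
Let $a:=2^{-h}K$. We build a splitting of $V(G)$. Each node $u$ carries a subtree $Q_u$ of $T$ such that $|\partial Q_u|\leq2$ and $T_w\subseteq Q_u$ for all $w\in C_u$. At the root, $Q_u=T$. A vertex $v\in N(C_u)$ is \defn{stray} at $u$ if $T_v\subseteq Q_u$. We maintain that at most $a$ vertices are stray, so $|N(C_u)|\leq2K+a$ by \eqref{Boundary}.

To \defn{cut} $u$ at a node $z$ of $Q_u$, let $Y_u:=B_z\cap C_u$. For each component $Q$ of $Q_u-z$, create a child with subtree $Q$ and set $\{w\in C_u:T_w\subseteq Q\}$, provided this set is non-empty. The bag at $u$ has size at most $3K+a$, and no new stray vertex arises. The cut is \defn{allowed} if $|\partial Q_u|\leq1$ or $z$ is on the path between the two nodes of $\partial Q_u$. After an allowed cut, each child has $|\partial Q|\leq2$.

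Suppose that some pebbles lie on the nodes of $Q_u$. At most two levels of allowed cuts suffice to leave at most half of them in each resulting subtree. To see this, choose $x$ such that each component of $Q_u-x$ holds at most half of the pebbles. If the cut at $x$ is allowed, make it. Otherwise, cut at the node $z$ nearest to $x$ on the path between the two nodes of $\partial Q_u$. The component containing $x$ has boundary $\{z\}$, so it can be cut at $x$. All the resulting subtrees lie in components of $Q_u-x$. Call this operation a \defn{halving}.

The splitting is built in phases, the first starting at the root. A phase starting at $u$ proceeds as follows.
\begin{enumerate}[(1)]
\item For each $v\in N(C_u)$, choose a neighbour $v^*\in C_u$, and put a pebble on a node of $T_v\cap T_{v^*}\subseteq Q_u$. There are at most $2K+a\leq3K$ pebbles.
\item Perform $h+3$ rounds of halving. Each resulting node $u'$ has at most $a/2$ pebbles in $Q_{u'}$.
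\item At each such node $u'$, let $Y_{u'}$ consist of the chosen vertices $v^*$ that lie in $C_{u'}$. If $C_{u'}\neq Y_{u'}$, create one child, with set $C_{u'}\setminus Y_{u'}$ and subtree $Q_{u'}$, and start a new phase there.
\end{enumerate}
In (3), each $v^*\in Y_{u'}$ has its pebble in $Q_{u'}$. So $|Y_{u'}|\leq a/2$, and the bag has size at most $3K+a$. A vertex that is stray at the child is either in $Y_{u'}$, or was stray at $u$ and has its pebble in $Q_{u'}$. So at most $a$ vertices are stray at the child. The subtrees shrink in each phase, so the process ends. By Lemma~\ref{Splitting} we obtain a tree-decomposition with width at most $3K+a-1$.

Fix a vertex $v$, and let $U_v$ be the subtree of nodes whose bags contain $v$, rooted at $u(v)$. \defn{Mark} a non-root node $u$ of $U_v$ if $Y_u$ contains a neighbour of $v$, or if $u$ has at least two children in $U_v$. At most $\deg(v)$ nodes are marked for the first reason, and they include all the non-root leaves of $U_v$. Hence at most $2\deg(v)$ nodes are marked.

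An unmarked non-root node $u$ has exactly one child in $U_v$, and the set at that child contains every neighbour of $v$ in $C_u$. Walk down from any non-root node of $U_v$ until reaching a marked node. If a phase starts on this walk, then $v^*$ follows the walk, so the walk ends no later than step (3) of that phase. A phase occupies at most $2h+7$ levels, so the walk has at most $4h+13$ nodes. Each marked node therefore ends at most $4h+13$ such walks, and $|V(U_v)|\leq1+2(4h+13)\deg(v)$.
\end{proof}

\section{Lower Bounds}\label{LowerBounds}

This section proves Theorems~\ref{Explicit} and~\ref{Lower}. It suffices to find graphs with treewidth at most $k$, since we may then add the $k\times k$ grid as a separate component. Both proofs start from a long strip with shortcuts and a closing edge, which forces some bag to cut the strip three times. This idea, and the argument for Lemma~\ref{Tight}, are adapted from \cite{BGNR}.

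\subsection{The base graph}

Let $R$ be a tree in which each node $x$ has a positive integer \defn{height} $\eta(x)$. The \defn{thickening} of $R$ has vertices $(x,i)$ and $(x,i)'$ for $x\in V(R)$ and $0\leq i\leq\eta(x)$. The vertices $(x,0)',\dots,(x,\eta(x))'$ form a path, and $(x,i)$ is adjacent to $(x,i)'$. These $2\eta(x)+2$ vertices form the \defn{column} of $x$. For each edge $xy$ of $R$, join $(x,i)$ to $(y,i)$ whenever both exist. \defn{Row $i$} consists of the vertices $(x,i)$.

Let $\ell$ be a large integer. A \defn{cell} consists of the columns of a path $x_0,\dots,x_{\ell^2}$ of nodes of equal height, with added \defn{shortcuts} $(x_{j\ell},0)(x_{(j+1)\ell},0)$ for $0\leq j<\ell$. Given positive integers $n$ and $s$, the \defn{base} is the thickening of a path with height $n$, made of $(8ns)^5$ consecutive cells, with one more edge joining the two ends of row $0$.

A thickening has the following \defn{standard} tree-decomposition. Give each node $x$ of $R$ the bag $\{(x,i):0\leq i\leq\eta(x)\}$. Subdivide each edge $xy$, and along it exchange $(x,i)$ for $(y,i)$ one row at a time, using bags of size at most $\min\{\eta(x),\eta(y)\}+2$. Cover the primed vertices of $x$ by a pendant path of bags of size $\eta(x)+3$; nothing will be added to these pendant bags. Shortcuts are covered by carrying one end of each shortcut to the other, which adds at most one vertex per bag. The closing edge adds one more. Thus the base has treewidth at most $n+3$.

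In what follows, $G$ is a connected graph containing the base, with diameter $O(\ell)$. Implicit constants depend only on $n$ and $s$, and $\ell$ is large in terms of these. Let $(B_y:y\in V(T))$ be a tree-decomposition of $G$ in which every vertex has spread at most $s$ and every bag has fewer than $4n$ vertices. Since $G$ is connected, we may assume that no bag is empty.

For a connected set $X\subseteq V(G)$, the nodes whose bags meet $X$ form a subtree $T_X$ with at most $s|X|$ nodes. Hence $T$ has diameter $O(\ell)$. A \defn{branch} at $y$ is a component of $T-y$. If $X\cap B_y=\emptyset$, then $X$ \defn{lies in} the branch containing $T_X$. A path whose ends lie in different branches at $y$ meets $B_y$.

Adjacent bags intersect, so $T$ has maximum degree less than $4ns$. A column is \defn{near} $y$ if it meets a bag within distance $2$ of $y$. At most $(4ns)^3$ columns are near any given node.

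\begin{lem}\label{Representatives}
Root $T$ at any node, and consider a set of $O(1)$ disjoint cells. There is a choice of one column $Q_c$ in each of these cells $c$ such that, if $t_c$ is the top node of $T_{Q_c}$, then $Q_c$ is near no ancestor of $t_{c'}$ whenever $c\neq c'$.
\end{lem}

\begin{proof}
Choose the columns independently and uniformly at random. Given $Q_{c'}$, only $O(\ell)$ columns are near an ancestor of $t_{c'}$, while $c$ has more than $\ell^2$ columns. So each of the $O(1)$ conditions fails with probability $O(1/\ell)$.
\end{proof}

With this choice, no $t_c$ is an ancestor of another, and the bag at any proper ancestor of any $t_c$ misses all the chosen columns. For a set $Z$ of at least two of the cells, let $\lambda(Z)$ be the lowest common ancestor of the nodes $t_c$ with $c\in Z$.

\begin{lem}\label{Tight}
There are a node $r$, distinct branches $\beta_0,\beta_1,\beta_2$ at $r$, and columns $Q_0,Q_1,Q_2,Q_3$ in this order along the base, none near $r$, that lie in $\beta_0,\beta_1,\beta_2,\beta_0$ respectively. Here $Q_0$ and $Q_3$ are the first and last columns. In particular, $B_r$ contains at least $3n$ vertices of the base.
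\end{lem}

\begin{proof}
The set $E:=Q_0\cup Q_3$ is connected, and $T_E$ has at most $8ns$ nodes. So at most $8ns(4ns)^3$ columns are near a node of $T_E$, and some two consecutive cells $c,c'$ contain no such column. Root $T$ in $T_E$ and apply Lemma~\ref{Representatives} to $c,c'$. Let $Q_1:=Q_c$, $Q_2:=Q_{c'}$ and $r:=\lambda(\{c,c'\})$. Then $Q_1$ and $Q_2$ are not near $r$, and lie in distinct branches below $r$. Since $c\cup c'$ is connected, it meets $B_r$. Thus $r$ is at distance at least $3$ from $T_E$, and $E$ lies in the branch above $r$. Finally, each of the rows $1,\dots,n$ meets $B_r$ strictly between $Q_j$ and $Q_{j+1}$, for $j=0,1,2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Explicit}]
Let $G$ be the base with $n:=k-3$ and $s:=6$. Its maximum degree is $5$. Consider a tree-decomposition in which each vertex $v$ has spread at most $\deg(v)+1$, with maximum bag size $W$. We show that $13W\geq42n$. We may assume that $W<4n$, so Lemma~\ref{Tight} applies. Let $r,y_j,z_j$ be the first three nodes on the path from $r$ to $T_{Q_j}$. Since $Q_0\cup Q_3$ is connected and neither column is near $r$, we have $y_3=y_0$ and $z_3=z_0$.

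Fix $i\in\{1,\dots,n\}$ and $j\in\{0,1,2\}$, and write $y,z,y',z'$ for $y_j,z_j,y_{j+1},z_{j+1}$. Let $S$ be the part of row $i$ strictly between $Q_j$ and $Q_{j+1}$, and let $S^+$ be $S$ together with its primed neighbours. Any two consecutive bags on the path $z,y,r,y',z'$ share a vertex of $S$, and these five bags miss $Q_j\cup Q_{j+1}$. Put
\[
n_0:=|S^+\cap B_r|,\quad n_1:=|S^+\cap B_y|+|S^+\cap B_{y'}|,\quad n_2:=|S^+\cap B_z|+|S^+\cap B_{z'}|.
\]
We claim that $4n_0+2n_1+n_2\geq14$. Since $n_0\geq1$ and $n_1,n_2\geq2$, we may assume that $n_0=1$ and $n_1\leq3$. Let $v$ be the vertex of $S\cap B_r$, so $v\in B_y\cap B_{y'}$. By symmetry, $S^+\cap B_y=\{v\}$, and so $v\in B_z$. As $v$ has degree $3$, it is in no bags other than those at $z,y,r,y'$. Thus $B_{y'}$ has a second vertex of $S$, and $n_1=3$. The three neighbours of $v$ occur in these four bags, so they belong to $S^+$. None is in $B_y\cup B_r$ and at most one is in $B_{y'}$, so at least two are in $B_z$. Hence $n_2\geq4$, which proves the claim.

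The $3n$ sets $S^+$ are disjoint. Summing over them gives $42n\leq4W+2\cdot3W+3W$.
\end{proof}

\subsection{The logarithmic bound}

We now prove Theorem~\ref{Lower}, by attaching a large `comb' to every column of the base. In outline, the bag $B_r$ from Lemma~\ref{Tight} has so little spare room that almost all the attachments of one comb are in or adjacent to it. Small spread then forces the binary trees at these attachments to unfold as we move away from $r$, and the bags cannot hold them.

Given $s$ and $k\geq2^{80s}$, let
\[
M:=2^{24s},\quad L:=2^{36s},\quad H:=65s,\quad n:=k-H-1,\quad a:=\Big\lfloor\frac{n}{4ML}\Big\rfloor,\quad m:=2aML.
\]
Then $m\leq n/2$ and $a\geq n/2^{60s+3}\geq k/2^{64s}$. Also $3(H+1)\leq2^{8s}\leq k/2^{72s}$. Hence
\begin{equation}\label{Parameters}
2^Ha\geq4n\qquad\text{and}\qquad3n+a>(3+2^{-80s})k.
\end{equation}

A \defn{comb} is built from the thickening of the following subcubic tree. Start with a path on $M$ nodes of height $n-m$, called the \defn{spine}, and attach a path, called an \defn{arm}, to each of its nodes. Each arm consists of $L$ consecutive \defn{blocks}, numbered $1,\dots,L$ from its free end towards the spine. Block $j$ has height $n-2aj$, and consists of $2a$ consecutive \defn{groups}, each made of $2^H$ consecutive cells. For each group add a complete binary tree of depth $H$, called its \defn{fan}. The leaves of the fan, from left to right, are the first row-$0$ vertices of the cells in the group, and its other vertices are new. Number the groups of the comb $1,\dots,m$. Each of the rows $1,\dots,\lceil n/2\rceil$ is a subcubic tree that meets every column of the comb. Call these rows \defn{full}.

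Let $G$ be obtained from the base by adding, for each node $x$ of the base path, a comb $\Gamma_x$ in which the root of the $i$-th fan is identified with $(x,i)$, for $1\leq i\leq m$. Then $G$ has maximum degree $5$ and diameter $O(\ell)$.

To bound the treewidth, take the standard tree-decomposition of a comb. Add the root of each fan to the bags along the spine, and to those along its arm from the spine to the far end of its group. At most $2aj$ roots are added within block $j$, so the bags on the spine and arms have size at most $n+2$. Add each other non-leaf vertex of a fan to the bags from its first leaf to its last, which adds at most $H-1$ vertices per bag. The shortcuts add one more. Now join a spine bag of $\Gamma_x$ to the bag of $x$ in the decomposition of the base. This shows that $G$ has treewidth at most $n+H+1=k$.

Suppose, for a contradiction, that $G$ has a tree-decomposition $(B_y:y\in V(T))$ in which all vertices have spread at most $s$ and all bags have size at most $3n+a<4n$. By \eqref{Parameters}, it suffices to rule this out. Let $r$ be given by Lemma~\ref{Tight}. At most $a$ vertices of $B_r$ are outside the base.

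\begin{claim}\label{Sync}
There is a comb $\Gamma$ in which, with at most $a$ exceptions, the root of each fan is in $B_r$ or has a neighbour in $B_r$.
\end{claim}

\begin{proof}
Since $a<n/2$, each comb $\Gamma_x$ has a full row that misses $B_r$. Let $\beta(x)$ be the branch at $r$ in which this row lies. Call $i\in\{1,\dots,m\}$ \defn{clean} if, in every comb, $B_r$ misses the $i$-th group and its fan, except possibly for the root. At most $a<m$ indices are not clean. If $i$ is clean, then $(x,i)$ is in $B_r$ or lies in $\beta(x)$, since the group and its fan form a connected set meeting each full row.

It follows that $\beta(x)=\beta_1$ for the node $x$ with column $Q_1$, and $\beta(x)=\beta_2$ for the node $x$ with column $Q_2$. So $\beta(x)\neq\beta(x')$ for some adjacent nodes $x,x'$ of the base path. For each clean $i$, one of the adjacent vertices $(x,i)$ and $(x',i)$ is therefore in $B_r$. Take $\Gamma:=\Gamma_x$.
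\end{proof}

Root $T$ at $r$ and apply Lemma~\ref{Representatives} to all the cells of $\Gamma$. From now on, cells, rows and fans are those of $\Gamma$. A cell $c$ is \defn{below} $y$ if $y$ is an ancestor of $t_c$.

\begin{claim}\label{Unfold}
Let $1\leq d\leq H$, and let $y$ have depth at least $(d+2)s$. If all the cells of $b$ blocks are below $y$, then $B_y$ has at least $2^dab$ vertices in the union of row $0$ and the fans.
\end{claim}

\begin{proof}
These blocks contain at least $ab$ fans that are not exceptions in Claim~\ref{Sync}. Let $w$ be a vertex at depth $d$ in such a fan. Some path with at most $d+2$ vertices joins $B_r$ to $w$, so every node of $T_w$ has depth less than $(d+2)s$. Follow the fan down from $w$ to a leaf, in a cell $c$ say, and then follow row $0$ within $c$ to $Q_c$. The last vertex of this path occurs only in bags at descendants of $y$, while $w$ occurs in none of them. So the path meets $B_y$. The paths for distinct vertices $w$ are disjoint.
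\end{proof}

Let $\tau:=(H+2)s\leq67s^2$. By Claim~\ref{Unfold} and \eqref{Parameters},
\begin{equation}\label{Shallow}
\text{every node with a whole block below it has depth less than $\tau$.}
\end{equation}
A \defn{link} is a pair of consecutive cells on an arm. If $Z$ is a run of at least two consecutive cells on an arm, then $\lambda(Z)=\lambda(e)$ for some link $e\subseteq Z$.

\begin{claim}\label{Deep}
Each node of $T$ equals $\lambda(e)$ for at most $7$ links $e$. Moreover, there is an arm $A$ such that $\lambda(A)$ has depth at least $6s$.
\end{claim}

\begin{proof}
Let $y$ be a proper ancestor of some $t_c$. Since $|B_y|<4n$, some full row has at most $7$ vertices in $B_y$. If $y=\lambda(\{c,c'\})$ for a link $\{c,c'\}$, then one of these vertices is strictly between $Q_c$ and $Q_{c'}$. This proves the first statement.

Deleting at most $7$ vertices from a subcubic tree leaves at most $15$ components. So the chosen columns lie in at most $15$ branches at $y$. Hence fewer than $15^{6s}/14$ nodes of depth less than $6s$ have a cell below them. Each of these nodes equals $\lambda(A)$ for at most $7$ arms $A$, and there are $M=16^{6s}$ arms.
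\end{proof}

Fix such an arm $A$. Let $P$ be the set of nodes of depth less than $\tau$ that have the first or last cell of $A$ below them. Then $P$ is closed under taking ancestors, and has at most two nodes of each depth. Let $e_1,\dots,e_q$ be the links $e$ of $A$ with $\lambda(e)\in P$, in order from the free end. If $\delta_i$ is the depth of $\lambda(e_i)$, then $6s\leq\delta_i<\tau$. By Claim~\ref{Deep}, each value occurs at most $14$ times among the $\delta_i$. So $q\leq14\tau$. Put
\[
d_i:=\lfloor\delta_i/s\rfloor-2\in\{4,\dots,H-1\}\qquad\text{and}\qquad\theta_i:=7\cdot2^{-d_i}<\tfrac12.
\]
Then $\sum_i\theta_i\leq14s\cdot7\sum_{d\geq4}2^{-d}<13s$. Let $j_i$ be the number of the block containing the cell of $e_i$ nearer to the spine, and let $j_0:=0$ and $j_{q+1}:=L+1$.

\begin{claim}\label{Recurrence}
We have $j_q=L$, and $(1-\theta_i)j_i\leq j_{i-1}+1$ for $1\leq i\leq q$.
\end{claim}

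\begin{proof}
Breaking $A$ at the links $e_1,\dots,e_q$ gives runs $Z_1,\dots,Z_{q+1}$ of cells. The run $Z_i$ contains all the blocks numbered strictly between $j_{i-1}$ and $j_i$. Let $b_i:=j_i-j_{i-1}-1$. It suffices to show that if $b_i\geq1$, then $i\leq q$ and $b_i\leq\theta_ij_i$.

Suppose that $b_i\geq1$ and let $y:=\lambda(Z_i)$. Then $y=\lambda(e)$ for a link $e\subseteq Z_i$, so $y\notin P$. By \eqref{Shallow}, $y$ has depth less than $\tau$. Thus neither end cell of $A$ is below $y$, and $2\leq i\leq q$. The nodes $\lambda(e_{i-1})$ and $\lambda(e_i)$ are in $P$, and each shares a descendant with $y$. Hence they are proper ancestors of $y$, and the cells immediately before and after $Z_i$ are not below $y$.

The chosen columns of these two cells lie in the branch above $y$. Between them are the chosen columns of the two cells of $e$, which lie in distinct branches below $y$. All the columns in this stretch have height at least $n-2aj_i$. So each of the rows $1,\dots,n-2aj_i$ has three vertices in $B_y$. Since $y$ has depth greater than $\delta_i\geq(d_i+2)s$, Claim~\ref{Unfold} supplies $2^{d_i}ab_i$ further vertices. Therefore
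\[
3(n-2aj_i)+2^{d_i}ab_i\leq3n+a,
\]
and $b_i\leq(6j_i+1)2^{-d_i}\leq\theta_ij_i$.
\end{proof}

Since $(1-\theta)^{-1}\leq4^\theta$ for $0\leq\theta\leq\frac12$, Claim~\ref{Recurrence} gives
\[
L=j_q\leq q\prod_{i=1}^q(1-\theta_i)^{-1}\leq14\tau\cdot4^{13s}\leq938s^2\cdot2^{26s}<2^{36s}=L.
\]
This contradiction completes the proof of Theorem~\ref{Lower}.\qed

\section{Open Problems}

Two questions remain about spread close to $\deg(v)$.

\begin{enumerate}[(Q1)]
\item What is the least $c$ such that width $(c+o(1))k$ and spread $\deg(v)+1$ can always be achieved together? Theorems~\ref{Spread} and~\ref{Explicit} give $\frac{42}{13}\leq c\leq6$.
\item For each $\varepsilon>0$, is there a constant $C$ such that width $(3+\varepsilon)(k+1)$ and spread $\deg(v)+C$ can always be achieved together? By Theorem~\ref{Lower}, any such $C$ is $\Omega(\log(1/\varepsilon))$.
\end{enumerate}

\end{document}
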